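\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The normal form for a universal inner inverse]
{A short proof of the normal form for a universal inner inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an element of an algebra $R$ over a field, and let
$R'=R\langle q\mid pqp=p\rangle$.
G.\,M.\,Bergman found normal forms for $R'$ by a separate application
of the Diamond Lemma in each of three cases, one of which requires
a long computation.
We give one short argument for all cases, with no ambiguities to resolve.
It consists of letting $q$ act on a direct sum of copies of
$R$ and $R/pR$.

The same argument describes induced modules, and gives a basis of $R'$
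when $R$ is the Weyl algebra in any characteristic.
\end{abstract}
\maketitle

\section{Motivation: three normal forms for one construction}
\label{S.motivation}

An {\em inner inverse} of a ring element $p$ is an element $q$ with
$pqp=p$.
With a view to questions on projective modules over von~Neumann regular
rings, Bergman \cite{B} determined the structure of the algebra
\[
R'\ =\ R\langle q\mid pqp=p\rangle
\]
for every algebra $R$ over a field $k$ and every $p\in R$.
(Ara and O'Meara \cite{AO} used his results to show that a nilpotent
regular element need not be unit-regular.)

His answer, a basis of words together with reductions leading to it,
comes in three parts.
The case $1\notin pR+Rp$ is \cite[Theorem~4]{B}, proved by resolving four
families of ambiguities and applying the Diamond Lemma \cite{diamond}.
The case where $p$ has a one-sided inverse is \cite[\S7]{B}.
The remaining case, \cite[Theorem~13]{B}, is much harder.
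It involves two infinite series of reductions, whose numbers of terms grow
like the Fibonacci numbers, and the overlaps among all of these have to
be resolved \cite[\S9]{B}.
I know of no other proof in the literature.

Below we prove a single basis theorem, with no hypothesis on $p$
(\S\ref{S.norm}).
Two things make the proof short.
First, we choose bases of the modules $R$ and $R/pR$ independently of
one another, and then the position of $1$ plays no role.
Second, to make $q$ act on an $R$-module it is enough to find an operator
$u$ satisfying the {\em homogeneous} relation $pup=0$, and to add to it any
vector-space inner inverse of $p$.
The added operator affects only terms of lower degree, which we never have
to compute.

Three choices of the two bases then give Bergman's three normal forms,
with exactly his words and his reductions (\S\S\ref{S.easy}--\ref{S.hard}).
Nothing beyond linear algebra is assumed.
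Sections~\ref{S.modules}--\ref{S.further} are supplements, on which the
main proof does not depend.

Some of the ingredients are old.
Proving words independent by letting them act on a space built from those
words is van~der~Waerden's method \cite{vdW}, and modules assembled from
summands indexed by words occur in Bergman's work on coproducts \cite{cP}.
The substitution $q=q_0+u$ is noted in \cite[\S7]{B} for the case where
$p$ has a right inverse $q_0$ in $R$ itself, and vector-space inner inverses
are used in \cite[\S4]{B} to embed $R$ in a regular algebra.
In \S\ref{S.hard}, the ordering on words is Bergman's, and
Lemma~\ref{L.identity} is a condensed form of his counting argument
\cite[Lemma~10 and Corollary~11]{B}; neither is needed to obtain the basis.

\section{Generalities}\label{S.defs}

Throughout, $k$ is a field, $R$ an associative unital $k$-algebra, $p$ an
element of $R$, and $R'$ is as above.
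Modules are right modules, and operators on them are written on the right.
To make an $R$-module $V$ an $R'$-module is thus to give a $k$-linear
operator $q$ on $V$ such that $pqp=p$ on $V$.
Such an operator always exists: send each member of a basis of $Vp$ to
one of its preimages under $p$, and extend linearly to $V$ in any way.

As in \cite{B}, a basis of a vector space $V$ {\em relative to} a subspace
$U$ is a subset of $V$ that maps bijectively to a basis of $V/U$, and
a set of formal products {\em gives a basis} of an algebra or module if it
maps bijectively to a basis.

A {\em reduction} $W\mapsto f$ is a rule allowing us, in a linear combination
of words, to replace a subword $W$ of one of those words by the linear
combination $f$.
We say that a system of reductions {\em computes the normal form} for a
basis of words if, starting from any expression, every sequence of
reductions terminates, and a sequence that cannot be continued ends at the
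expansion of the given element in that basis.
Once the irreducible words are known to give a basis of $R'$, it suffices
for this that
\begin{equation}\label{d.compute}
\begin{minipage}[c]{0.85\textwidth}
each reduction is an equality in $R'$, and each application of it replaces a
word by a linear combination of words of smaller size, sizes being taken in
some well-ordered set.
\end{minipage}
\end{equation}
For the second condition forces termination, and by the first, the result is
a combination of basis words with the same value as the original expression.

\section{A normal form for $R\langle q\mid pqp=p\rangle$, for arbitrary $p$}
\label{S.norm}

Choose
\begin{equation}\label{d.XY}
\begin{minipage}[c]{0.85\textwidth}
a basis $X$ of $R$, containing a basis $X_+$ of $Rp$; and\\[.3em]
a basis $Y$ of $R$ relative to $pR$, containing a basis $Y_+$ of $pR+Rp$
relative to $pR$.
\end{minipage}
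\end{equation}
(The two conditions are parallel: $Y$ gives a basis of the module $R/pR$,
and $Y_+$ a basis of its subspace $(R/pR)\,p$.)

We shall work with formal {\em strings} $b_0\,q\,b_1\,q\cdots q\,b_n$ having
{\em entries} $b_i\in R$, and call $n$ the {\em degree} of such a string.

\begin{definition}\label{D.adm}
The {\em admissible} strings, each of which is either {\em positive} or
{\em negative}, are defined recursively.
Those of degree $0$ are the elements $x\in X$, and $x$ is positive if and
only if $x\in X_+$.
Those of degree $n+1$ are formed from the admissible strings $w$ of degree $n$
as follows.
\[
\begin{array}{lll}
\text{If $w$ is negative:} & w\,q\,x\ \ (x\in X), &
  \text{positive if and only if $x\in X_+$.}\\[.2em]
\text{If $w$ is positive:} & w\,q\,y\ \ (y\in Y), &
  \text{positive if and only if $y\in Y_+$.}
\end{array}
\]
\end{definition}

One should read ``positive'' as ``ending in $p$, up to terms of lower degree''.

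\begin{theorem}\label{T.main}
For any $k$-algebra $R$, any $p\in R$, and any choices~\eqref{d.XY}, the
admissible strings give a $k$-basis of $R'$.
\end{theorem}

\begin{proof}
{\em Spanning.}
Let $F_n\subseteq R'$ be the span of the values of all strings of degree
$\leq n$, with $F_{-1}=0$.
We show by induction that the admissible strings of degree $n$ span $F_n$
modulo $F_{n-1}$, and that the positive ones lie in $F_n\,p+F_{n-1}$.
For $n=0$ this holds by the choice of $X$.
If it holds for $n$, then $F_{n+1}=F_n+\sum_w wqR$, where $w$ runs over the
admissible strings of degree $n$.
For $w$ negative, $wqR$ is spanned by the $wqx$ with $x\in X$, and those with
$x\in X_+$ lie in $F_{n+1}\,p$.
For $w$ positive, the relation $pqp=p$ gives
\begin{equation}\label{d.drop}
w\,q\,pR\ \subseteq\ F_n\,pqpR+F_{n-1}\,qpR\ \subseteq\ F_n.
\end{equation}
So $wqR$ is spanned modulo $F_n$ by the $wqy$ with $y\in Y$, and those with
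$y\in Y_+\subseteq Rp+pR$ lie in $F_{n+1}\,p+F_n$.
This completes the induction.

{\em Independence.}
Form the $R$-module
\begin{equation}\label{d.V}
V\ =\ eR\ \oplus\bigoplus_{w\ \mathrm{admissible}} e_wR,
\end{equation}
where the generator $e$ has annihilator $0$, and $e_w$ has annihilator $0$ if
$w$ is negative and $pR$ if $w$ is positive.
To each admissible string attach an element of $V$, by
\[
[x]\ =\ e\,x,\qquad [w\,q\,b]\ =\ e_w\,b.
\]
Applying~\eqref{d.XY} to each summand, we see that the elements $[w]$ form a
basis of $V$, and that those with $w$ positive form a basis of $Vp$.
Grade $V$ by giving $[w]$ the degree of $w$.
Each summand in~\eqref{d.V} then lies in a single degree.

Define a linear operator $u$ on $V$ by $[w]\,u=e_w$.
It raises degrees by $1$.
Since $e_w\,p=0$ for $w$ positive, $up$ annihilates $Vp$; that is, $pup=0$.
Next, choose a linear inner inverse of $p$ on each summand in~\eqref{d.V}.
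Together these give a degree-preserving operator $\sigma$ with
$p\,\sigma p=p$.
Hence
\[
p\,(u+\sigma)\,p\ =\ p,
\]
and $V$ becomes an $R'$-module with $q$ acting as $u+\sigma$.

For $b\in R$, the element $qb$ raises degrees in $V$ by at most $1$; and if
$wqb$ is admissible, then $[w]\,qb=[wqb]+[w]\,\sigma b$, where the last term
has the degree of $w$.
So by induction on degree, every admissible $w$ satisfies
\begin{equation}\label{d.lead}
e\cdot w\ =\ [w]+(\text{terms of lower degree}).
\end{equation}
As the $[w]$ are linearly independent, so are the $e\cdot w$, and hence so are
the values in $R'$ of the admissible strings.
\end{proof}

\section{The cases where $1\notin pR+Rp$, or $p$ has a one-sided inverse}
\label{S.easy}

To recover the statements of \cite{B} we shall choose our bases so that
$1\in X$ and $Y\subseteq X$.
Erasing the entries $1$ then identifies the strings having entries in $X$ with
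the words in $(X-\{1\})\cup\{q\}$ in which no two letters from $X-\{1\}$ are
adjacent.
By Definition~\ref{D.adm},
\begin{equation}\label{d.test}
\begin{minipage}[c]{0.85\textwidth}
such a string is admissible if and only if it has no initial segment $w\,q\,b$
with $w$ admissible and positive, and $b\in X-Y$.
\end{minipage}
\end{equation}
For $r\in R$, we write $r_R$ for the expansion of $r$ in the basis $X$, with
$1$ read as the empty word.

Following \cite{B}, let $B_{++}$ be a basis of $pR\cap Rp$, and let $B_{+-}$
and $B_{-+}$ be bases of $pR$ and of $Rp$ relative to $pR\cap Rp$.
(We shall not need the further requirement made there, that $B_{++}$ contain
$p$ if $p\neq 0$.)
Since $Rp/(pR\cap Rp)\cong(pR+Rp)/pR$, the set $B_{-+}$ is also a basis of
$pR+Rp$ relative to $pR$.
From now on, $(xp)$ will denote an arbitrary letter from the basis
$B_{++}\cup B_{-+}$ of $Rp$, and $(py)$ an arbitrary letter from the basis
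$B_{++}\cup B_{+-}$ of $pR$.
The element $xpy=(xp)y=x(py)$ of $R$ depends only on these two letters.

\begin{corollary}[{\cite[Theorem~4]{B}}]\label{C.notin}
Suppose $1\notin pR+Rp$.
Let $B_{--}$ be a basis of $R$ relative to $pR+Rp+k$, and let
$B=B_{++}\cup B_{+-}\cup B_{-+}\cup B_{--}$.
Then the words in $B\cup\{q\}$ having no subword $xy$ $(x,y\in B)$ or
$(xp)\,q\,(py)$ give a basis of $R'$, and the normal form is computed by
\[
xy\ \mapsto\ (xy)_R,\qquad (xp)\,q\,(py)\ \mapsto\ (xpy)_R.
\]
\end{corollary}

\begin{proof}
In Theorem~\ref{T.main} take
\[
X=B\cup\{1\},\quad X_+=B_{++}\cup B_{-+},\quad
Y=B_{-+}\cup B_{--}\cup\{1\},\quad Y_+=B_{-+}.
\]
Since $Y_+=Y\cap X_+$, an admissible string is positive exactly when its last
entry is a letter $(xp)$.
The set $X-Y$ consists of the letters $(py)$, so~\eqref{d.test} gives the
asserted basis.
The reductions hold in $R'$ and shorten words, so~\eqref{d.compute} applies.
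\end{proof}

\begin{corollary}[{\cite[\S7]{B}}]\label{C.onesided}
Suppose $1\in pR$.
If also $1\in Rp$, then $R'=R$.
If not, let $B\cup\{1\}$ be a basis of $R$, where $1\notin B$ and $B$ contains
the basis $B_{++}$ of $Rp$.
Then the words in $B\cup\{q\}$ having no subword $xy$ $(x,y\in B)$ or
$(xp)\,q$ give a basis of $R'$, and the normal form is computed by
$xy\mapsto(xy)_R$ and $(xp)\,q\mapsto x_R$.
\end{corollary}

\begin{proof}
Here $Y$ is empty, so a positive string cannot be extended.
If $Rp=R$, the admissible strings are therefore just the elements of $X=X_+$.
Otherwise take $X=B\cup\{1\}$ and $X_+=B_{++}$, which gives the asserted basis.
If $pq_0=1$ in $R$, then $x=(xp)q_0$ is determined by the letter $(xp)$, and
$pq=pqpq_0=1$ in $R'$.
So again the reductions hold in $R'$ and shorten words.
\end{proof}

The case $1\in Rp$ follows on passing to opposite algebras.

\section{The case where $1\in pR+Rp-(pR\cup Rp)$}\label{S.hard}

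In this section we assume that
\[
1\ =\ ps+tp\quad(s,t\in R),\qquad 1\notin pR,\qquad 1\notin Rp.
\]
Then $ps\notin Rp$ and $tp\notin pR$, so we may, and do, take $B_{+-}$ to
contain $ps$ and $B_{-+}$ to contain $tp$.
Let $B_{--}$ be a basis of $R$ relative to $pR+Rp$, so that
$B=B_{++}\cup B_{+-}\cup B_{-+}\cup B_{--}$ is a basis of $R$.

In the basis $B$ we can exchange $ps$ for $1$.
In the basis $B_{-+}\cup B_{--}$ of $R$ relative to $pR$ we can exchange $tp$
for $1$, these being congruent modulo $pR$.
Hence~\eqref{d.XY} is satisfied by
\begin{equation}\label{d.XYhard}
\begin{aligned}
X&=(B-\{ps\})\cup\{1\}, &\qquad X_+&=B_{++}\cup B_{-+},\\
Y&=Y_+\cup B_{--}, & Y_+&=(B_{-+}-\{tp\})\cup\{1\}.
\end{aligned}
\end{equation}
What distinguishes this case is that $1$ lies in $Y_+$ but not in $X_+$.

This is all we need for the basis.
To state Bergman's reductions we need some further notation.
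Let $n\geq 2$, and call a subset $J\subseteq\{1,\dots,n\}$ {\em sparse} if it
is nonempty and has no two consecutive members.
Let $w_J$ be the expression obtained from $(xp)\,q^n\,(py)$ by replacing the
initial $(xp)\,q$ with $(xps)_R$ if $1\in J$, the final $q\,(py)$ with
$(tpy)_R$ if $n\in J$, and the $j$-th $q$ with $(tps)_R$ for every other
$j\in J$.
Put
\[
\Phi_1(xp,py)=(xpy)_R,\qquad
\Phi_n(xp,py)=\sum_{J\ \mathrm{sparse}}(-1)^{|J|-1}\,w_J\quad(n\geq 2).
\]

\begin{lemma}\label{L.identity}
For all $n\geq 1$, we have $(xp)\,q^n\,(py)=\Phi_n(xp,py)$ in $R'$.
\end{lemma}

\begin{proof}
This is clear for $n=1$.
For $n\geq 2$, inserting $1=ps+tp$ between successive $q$'s expresses the left
side as the sum of the terms
\[
(xp)\,q\,c_1\,q\cdots q\,c_{n-1}\,q\,(py),\qquad
c=(c_1,\dots,c_{n-1})\in\{ps,tp\}^{n-1}.
\]
For $1\leq j\leq n$, let $A_j$ be the set of those $c$ having $c_{j-1}=tp$
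(if $j>1$) and $c_j=ps$ (if $j<n$).
Every $c$ lies in some $A_j$: take the least $j$ with $c_j=ps$, or $j=n$ if
there is none.
Clearly $A_j\cap A_{j+1}=\emptyset$.
For $J$ sparse, the terms indexed by $\bigcap_{j\in J}A_j$ sum to $w_J$, since
for each $j\in J$ the relation $pqp=p$ merges the $j$-th $q$ with its two
neighbors, while each unconstrained $c_i$ sums to $1$.
The assertion is now the inclusion-exclusion formula for
$A_1\cup\dots\cup A_n$.
\end{proof}

\begin{theorem}[{\cite[Theorem~13]{B}}]\label{T.hard}
Under the assumptions of this section, a basis of $R'$ is given by the words in
$B\cup\{q\}$ that have no subword of any of the forms
\[
xy\ \ (x,y\in B),\qquad (ps),\qquad (xp)\,q^n\,(py),\qquad (xp)\,q^n\,(tp)
\qquad(n\geq 1).
\]
The normal form is computed by the reductions
\begin{align*}
xy\ &\mapsto\ (xy)_R, &
(xp)\,q^n\,(py)\ &\mapsto\ \Phi_n(xp,py),\\
(ps)\ &\mapsto\ 1-(tp), &
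(xp)\,q^n\,(tp)\ &\mapsto\ (xp)\,q^n-\Phi_n(xp,ps).
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T.main} with the bases~\eqref{d.XYhard}.
The strings with entries in $X$ correspond to the words having no subword of
the first two forms.
The string $1$ is negative, and appending $q\,1$ to an admissible string
preserves its sign, because $1\notin X_+$ and $1\in Y_+$.
An admissible string with last entry $b\neq 1$ is positive exactly when
$b\in X_+$, because $Y_+-\{1\}=Y\cap X_+$.
So an admissible string is positive if and only if its word ends in
$(xp)\,q^m$ for some letter $(xp)$ and some $m\geq 0$.
Now $X-Y$ consists of $(tp)$ and the letters $(py)$ other than $(ps)$.
Hence~\eqref{d.test} excludes precisely the subwords of the last two forms,
which proves the first assertion.

The reductions hold in $R'$ by Lemma~\ref{L.identity} and the relation
$tp=1-ps$.
Let the size of a word be the triple consisting of its number of $q$'s, its
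number of letters from $B$, and its number of letters $(ps)$, ordered
lexicographically.
Every word in $\Phi_n$ has fewer than $n$ $q$'s, and it follows at once that
each reduction lowers size.
So~\eqref{d.compute} gives the second assertion.
\end{proof}

This completes the proof of Bergman's normal form for $R'$ in all cases.

\section{Induced modules}\label{S.modules}

Let $p$ again be arbitrary.
A {\em $p$-tempered} module \cite[Definition~6]{B} is an $R$-module $M$ with a
subspace $M_+\supseteq Mp$ such that, for $r\in R$,
\begin{equation}\label{d.tempered}
pr=0\implies M_+r=0,\qquad\quad pr\in Rp\implies M_+r\subseteq M_+.
\end{equation}
Let $M'$ be the quotient of $M\otimes_RR'$ by the submodule generated by the
elements $mqp-m$ with $m\in M_+$.
Taking $M_+=Mp$ gives $M'=M\otimes_RR'$.

Choose a basis $C$ of $M$ containing a basis $C_+$ of $M_+$.
Define {\em $C$-admissible} strings as in Definition~\ref{D.adm}, but with
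$C$ and $C_+$ replacing $X$ and $X_+$ in degree $0$.

\begin{proposition}\label{P.modules}
The $C$-admissible strings give a $k$-basis of $M'$.
\end{proposition}

\begin{proof}
Spanning is proved as in Theorem~\ref{T.main}, using strings with first entry
in $M$.
The positivity of $w$ was used there only to get the inclusion
$wqpR\subseteq F_n$ of~\eqref{d.drop}, and for $n=0$ this now comes from the
relations $mqp=m$.

If $M_+=Mp$, independence is also proved as before.
We replace the summand $eR$ of~\eqref{d.V} by $M$, and put $[c]=c$ for
$c\in C$.
The inclusion $M\to V$ induces an $R'$-module map $M'\to V$, which takes each
$C$-admissible $w$ to $[w]$ plus terms of lower degree.

In general, take free generators $f_c$ $(c\in C_+)$, and let
\[
N\ =\ \Big(M\oplus\bigoplus_{c\in C_+}f_cR\Big)\Big/
\sum_{c\in C_+}(c-f_c\,p)R.
\]
If $m\in M$ has image $0$ in $N$, then $m=\sum c\,r_c$ with all $pr_c=0$.
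If it has image in $Np$, then $m\in Mp+\sum c\,r_c$ with all $pr_c\in Rp$.
So~\eqref{d.tempered} shows that $M$ embeds in $N$ and that
$M\cap Np\subseteq M_+$; and the reverse inclusion holds by construction.
We can therefore extend $C$ to a basis $D$ of $N$ containing a basis $D_+$ of
$Np$, with $C\cap D_+=C_+$.
Since $M_+\subseteq Np$, there is an induced map $M'\to N\otimes_RR'$.
It takes the $C$-admissible strings to distinct $D$-admissible strings, and
these are independent by the preceding paragraph.
\end{proof}

With $X$ and $Y$ as in the proof of Corollary~\ref{C.notin}, this is the basis
of \cite[Proposition~7]{B}.
With~\eqref{d.XYhard}, it is the basis indicated at the start of
\cite[\S10]{B}.

\section{The Weyl algebra, in any characteristic}\label{S.Weyl}

Let $R=k\langle p,s\mid ps=sp+1\rangle$.
For $k$ of characteristic $0$, a basis of $R'$ consisting of words in $p,s,q$
is obtained in \cite[Theorem~17]{B}, and the remarks following that theorem
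suggest what the answer might be in positive characteristic.
Theorem~\ref{T.main} yields that basis and confirms the suggestion.

\begin{corollary}\label{C.Weyl}
For $R$ the Weyl algebra over any field $k$, a basis of $R'$ is given by the
words in $p,s,q$ which have no subword $ps$, and in which any two maximal blocks
of $p$'s have between them a subword $q\,s^a\,q$ with $a+1=0$ in $k$.
\textup{(}So in characteristic $0$ there is at most one such block.\textup{)}
\end{corollary}

\begin{proof}
Both $\{s^ap^b\}$ and $\{p^bs^a\}$ $(a,b\geq 0)$ are bases of $R$.
So we may take $X=\{s^ap^b\}$, $X_+=\{s^ap^b\mid b>0\}$ and $Y=\{s^a\}$.
Modulo $pR$ we have $1\cdot p\equiv 0$ and $s^{a+1}p\equiv-(a+1)s^a$, so we may
take $Y_+=\{s^a\mid a+1\neq 0\text{ in }k\}$.
The strings with entries in $X$ correspond to the words with no subword $ps$.
Admissibility says that after an entry involving $p$, all entries are powers of
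$s$, up to and including the first entry $s^a$ with $a+1=0$ in $k$, if there is
one.
This is the stated condition.
\end{proof}

\section{Further observations}\label{S.further}

By Theorem~\ref{T.main} and~\eqref{d.lead}, the map $R'\to V$ given by
$r\mapsto e\cdot r$ is bijective.
So the module we built to detect independence is $R'$ itself, and we have shown
that, as a right $R$-module, $R'$ is always the direct sum of $R$, a free
module, and a family of copies of $R/pR$.

I have not treated the different construction of \cite[\S12]{B}, in which the
relation $qpq=q$ is imposed as well.
That relation is not affine in $q$, so $u$ and $\sigma$ can no longer be chosen
separately.
It would be interesting to know whether they can be chosen compatibly, so as to
give a normal form for $R\langle q\mid pqp=p,\ qpq=q\rangle$ under the
assumptions of \S\ref{S.hard}, a case left open in \cite[\S13]{B}.

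\end{document}
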